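\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\M{\mathbf M}
\def\F{\mathcal F}
\def\Lo{\mathcal L}
\def\spt{{\rm spt}\,}
\def\e{\varepsilon}

\title[Unit density flows in every codimension]{Unit density weak mean curvature flows\\ in every codimension, with an\\ arbitrarily small transport term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every compactly supported cycle of finite mass, of any dimension and codimension, can be evolved by a Brakke flow that has no hidden mass and whose velocity differs from the mean curvature by at most $\e$. The two agree outside a set of times of measure $\e$. For cycles mod $2$ and for partitions the flow has unit density, so it is almost everywhere regular by the theorem of Kasai and Tonegawa. The conclusion also holds with any continuous background field. In addition, we construct integral Brakke flows in every codimension for a prescribed transport term in the subcritical integrability range of that theorem.
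\end{abstract}
\maketitle

\section{Introduction}
A moving $k$-dimensional surface in $\R^n$ is a mean curvature flow (MCF) when its normal velocity is its mean curvature vector $h$. Brakke \cite{Br} continued such flows past singularities as varifolds, and proved an existence theorem and a partial regularity theorem. These two theorems do not meet. The first produces varifolds with integer multiplicity, while the second requires multiplicity one almost everywhere. Kasai and Tonegawa \cite{KT} proved partial regularity, under the same unit density hypothesis, for flows with velocity $h+u^\perp$. In this generality the hypothesis cannot be dropped. Indeed, there is an integral varifold with bounded $h$ whose singular set has positive measure \cite[6.1]{Br}, and it is a static solution with $u=-h$. One therefore wants to know whether a given surface has a unit density evolution at all.

Ilmanen \cite{Il} gave this question a precise form. From a cycle he constructed a Brakke flow $\mu_t$ together with continuously moving cycles $T_t$ whose mass measures satisfy $\|T_t\|\le\mu_t$. The cycles prevent the flow from disappearing for no reason. We call $\mu_t-\|T_t\|$ the hidden mass. A flow with no hidden mass at almost every time is called a matching motion, and a matching motion of cycles mod $2$ has unit density. Whether every cycle has a matching motion was left open in \cite{Il}.

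This paper has two aims. The main one is to prove that matching motions always exist if an arbitrarily small transport term is allowed (Theorem \ref{main}). Given any cycle and any $\e>0$, we find a matching motion with velocity $h+w^\perp$, where $|w|\le\e$ everywhere and $w=0$ outside a set of times of measure $\e$. There is no restriction on the dimension, the codimension, the singularities of the cycle or the length of the time interval. Partitions into any finite number of phases are included. We do not prove that one can take $w=0$; see Section \ref{open}. The second aim is to construct integral Brakke flows with a prescribed non-smooth transport term in every codimension (Theorem \ref{rough}). The lack of such a construction for $k<n-1$ is pointed out in \cite[Section 3.2]{KT}.

Hidden mass can be discarded at any moment by restarting the flow from $T_t$, as in \cite{Il}. The difficulty is that the absence of hidden mass does not survive limits. Two sheets that are very close but distinct cannot be discarded, and they may coincide in the limit. We overcome this by making the states with hidden mass attract a whole neighborhood in finite time. By the theorems of Menne \cite{Me} and Sch\"atzle \cite{Sc}, near almost every point all sheets lie, on average, within $o(r^2)$ of one smooth surface at scale $r$. A small field that is H\"older but not Lipschitz continuous then presses every nearby flow exactly onto a smooth flow in a time of order $r^2$. This is the dead core effect known from diffusion equations with strong absorption. A restart now removes a definite amount of mass. By compactness, finitely many such fields suffice for each lower bound on the hidden mass and upper bound on the curvature. We apply them by feedback, with a priority rule under which infinitely many levels can operate together. The outcome is a property that is closed under limits and excludes hidden mass.

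We mention the closest earlier results. For hypersurfaces, Evans and Spruck \cite{ES} and Ilmanen \cite{Il} obtained unit density flows for almost every member of a nested family. Bamler and Kleiner \cite{BK} proved multiplicity one for flows of closed embedded surfaces in $\R^3$. These works rely on the comparison principle, which fails in higher codimension and for three or more phases. For partitions, Kim and Tonegawa \cite{KiT} and Stuvard and Tonegawa \cite{ST} constructed integral flows, which have unit density for a short time under a density condition on the initial data. The recent construction of De Gennaro and Stuvard \cite{DS} also allows higher multiplicity. Flows with a Sobolev transport term were constructed for $k=n-1$ by the phase field method in \cite{LST,TT}. For stationary integral varifolds, almost everywhere regularity without unit density has recently been obtained in \cite{OA}. Brakke's example shows that this does not extend to bounded transport terms.

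Section 2 fixes notation, and Section 3 gives the definition of a flow and the main results. Section 4 constructs flows with a given transport term and proves Theorem \ref{rough}. Section 5 is independent of Section 4 and concerns a single varifold. It is used in Section 6, where the collapse of sheets and the resulting loss of mass are established. Section 7 carries out the feedback construction and proves Theorem \ref{main}. Section 8 contains concluding remarks, and Section 9 records what we use from \cite{Il}.

\section{Preliminaries}
\subsection{Basic notation}
We fix integers $0<k<n$. The open ball with center $a$ and radius $r$ is $B_r(a)$, with $B_r:=B_r(0)$, and $\omega_k$ is the volume of the unit ball of $\R^k$. We write $\mu(\phi)$ for $\int\phi\,d\mu$, and $|I|$ for the Lebesgue measure of $I\subset\R$. The symbol $\nabla$ refers to the space variables. For $t<s$ we put
\[
\rho_{(y,s)}(x,t):=(4\pi(s-t))^{-k/2}\exp\Big(-\frac{|x-y|^2}{4(s-t)}\Big).
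\]

\subsection{Varifolds}
A $k$-plane $S$ is identified with the orthogonal projection onto it, and $S\cdot A:={\rm trace}(S\circ A)$. The weight of a $k$-varifold $V$ is $\|V\|$. Its generalized mean curvature $h$ is defined by
\[
\int S\cdot\nabla X\,dV(x,S)=-\int h\cdot X\,d\|V\|,\qquad X\in C^1_c(\R^n;\R^n).
\]
For an integral varifold, $h$ is perpendicular to the tangent plane almost everywhere \cite[Chapter 5]{Br}, and we write $u^\perp$ for $S^\perp(u)$. By Allard's theorem \cite[6.4]{Al}, the integral varifolds supported in a closed ball, with given bounds on the mass and on $\int|h|^2\,d\|V\|$, form a compact set.

\subsection{Cycles}
Throughout, the coefficient group $G$ is one of the following:
\begin{itemize}
\item the integers, with the usual absolute value;
\item a finite abelian group, with $|g|=1$ for all $g\ne0$.
\end{itemize}
A \emph{cycle} is a $k$-dimensional flat chain $T$ with coefficients in $G$, compact support, finite mass $\M(T)$ and zero boundary. It is rectifiable, and its mass measure $\|T\|$ is the weight of an integral varifold. This varifold has unit density when $G$ is finite. The flat norm is
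\[
\F(T):=\inf\{\M(Q_1)+\M(Q_2):T=Q_1+\partial Q_2\}.
\]
Cycles in a closed ball with a given mass bound form an $\F$-compact set, and $T\mapsto\|T\|(\phi)$ is lower semicontinuous for continuous $\phi\ge0$. For these facts, and for slicing, the homotopy formula and the constancy theorem, see \cite{Fe,Fl,DH}. We write $g[\Sigma]$ for an oriented manifold $\Sigma$ with coefficient $g$. Pairs $(\mu,T)$ with a given mass bound carry the product of the weak topology and the flat topology.

\section{Assumptions and main results}
\subsection{Assumptions}
Let $0<\Lambda<\infty$ and let $u$ be a Borel vector field on $\R^n\times[0,\Lambda]$. Consider a family $\{(\mu_t,T_t)\}_{0\le t\le\Lambda}$ of Radon measures and cycles, all supported in one compact set. We call it a \emph{flow with transport $u$ and mass bound $M$} if the following hold.

\noindent{\bf (B1)} $\mu_t(\R^n)\le M$ for all $t$. For a.e.\ $t$, $\mu_t$ is the weight of an integral $k$-varifold $V_t$ with generalized mean curvature $h$. Moreover $h,u\in L^2(d\mu_t\,dt)$.

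\noindent{\bf (B2)} For all non-negative $\phi\in C^1(\R^n\times[0,\Lambda])$ and all $t_1<t_2$,
\begin{equation}\label{brakke}
\mu_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\nabla\phi-\phi h)\cdot(h+u^\perp)+\partial_t\phi\,d\mu_t\,dt.
\end{equation}

\noindent{\bf (B3)} $\|T_t\|\le\mu_t$ for all $t$.

\noindent{\bf (B4)} For all $t_1<t_2$ we have $\F(T_{t_2}-T_{t_1})^2\le8M(t_2-t_1)\Delta(t_1,t_2)$, where
\[
\Delta(t_1,t_2):=\mu_{t_1}(\R^n)-\mu_{t_2}(\R^n)+\int_{t_1}^{t_2}\!\!\int|u|^2\,d\mu_t\,dt .
\]
The flow \emph{starts from} the cycle $T$ if $T_0=T$ and $\mu_0=\|T\|$.

We note two consequences. First, $\Delta$ is additive over adjacent intervals, and $\phi=1$ in \eqref{brakke} gives
\begin{equation}\label{diss}
\Delta(t_1,t_2)\ge\frac12\int_{t_1}^{t_2}\!\!\int|h|^2+|u|^2\,d\mu_t\,dt .
\end{equation}
Second, let $\psi\ge0$ have continuous derivatives $\partial_t\psi$, $\nabla\psi$, $\nabla^2\psi$, and set
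\[
\Lo\psi:=\partial_t\psi-S\cdot\nabla^2\psi+\nabla\psi\cdot S^\perp(u)+\tfrac14|u|^2\psi .
\]
If $\rho=1$, or $\rho=\rho_{(y,s)}$ with $s>t_2$, then
\begin{equation}\label{mono}
\int\psi\rho\,d\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\rho\,\Lo\psi\,dV_t\,dt .
\end{equation}
This is the form of Huisken's formula \cite{Hu} used in \cite[Section 6]{KT}. To obtain it, take $\phi=\psi\rho$ and apply the definition of $h$ to $\rho\nabla\psi-\psi\nabla\rho$. Then use $\partial_t\rho+S\cdot\nabla^2\rho+|S^\perp(\nabla\rho)|^2/\rho=0$. With $Z:=h-(\nabla\rho)^\perp/\rho$, the terms containing no derivative of $\psi$ add up to $-(|Z|^2+Z\cdot u)\psi\rho\le\frac14|u|^2\psi\rho$.

\subsection{Remarks on the assumptions}\label{remarks}
Conditions (B1) and (B2) describe an integral Brakke flow with velocity $h+u^\perp$, as in \cite{KT}. Conditions (B3) and (B4) say that the flow carries a cycle which is $1/2$-H\"older continuous in time. In particular a flow starting from $T$ satisfies $\mu_t\to\|T\|$ as $t\to0$.

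Suppose that we have a flow on $[0,t_1]$ and another on $[t_1,\Lambda]$ starting from $T_{t_1}$, both with mass bound $M$. Join them, using the value $\|T_{t_1}\|$ for $\mu_{t_1}$. The result is again a flow. Indeed (B2) is preserved because of (B3), and (B4) is preserved by the Cauchy--Schwarz inequality. We call this a \emph{restart} at $t_1$.

Next we describe the non-smooth transport terms that we allow. Let $2\le p<\infty$ and $2<q<\infty$ satisfy
\begin{equation}\label{sub}
\varsigma:=1-\frac kp-\frac2q>0 .
\end{equation}
These are the exponents of \cite{KT}. Since the flow is not known in advance, the integrability of $u$ has to hold on every possible surface. For a Borel field $v$ on $\R^n$, put
\[
|v|_p:=\sup\big\{\|v\|_{L^p(\mu)}:\ \mu(B_r(x))\le\omega_kr^k\text{ for all }x\text{ and }r\big\}.
\]
We call $u$ \emph{$(p,q)$-admissible} if there are smooth fields $u_j$, supported in a common ball, and functions $m_j\to0$ in $L^q(0,\Lambda)$ with $|(u-u_j)(\cdot,t)|_p\le m_j(t)$ for a.e.\ $t$.

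For example, let $u\in L^q(0,\Lambda;W^{1,s}(\R^n))$ have compact support, where
\[
n-k<s<n,\qquad\frac ns+\frac2q<2,\qquad p:=\frac{ks}{n-s}\ge2 .
\]
The trace inequality of Adams \cite{Ad} gives $|v|_p\le c\|\nabla v\|_{L^s}$ for precise representatives. Hence $u$ is $(p,q)$-admissible. The condition $p\ge2$ is automatic if $k\ge2$.

\subsection{Main results}
\begin{thm}\label{main}
Let $T$ be a cycle, let $u\in C_c(\R^n\times[0,\Lambda];\R^n)$ and let $\e>0$. There exist a compactly supported Borel field $w$, continuous in $x$ for each $t$, with
\[
|w(x,t)|\le\e\quad\text{for all }(x,t),
\]
and a flow with transport $u+w$ starting from $T$, such that
\[
\mu_t=\|T_t\|\quad\text{for a.e. }t\in(0,\Lambda).
\]
If $u$ is smooth and independent of $t$, and in particular if $u=0$, we may also require that $w(\cdot,t)=0$ outside a set of times of measure at most $\e$.
\end{thm}

\begin{cor}\label{reg}
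Suppose that $G$ is finite, and let $0<\varsigma<1$. The flow of Theorem \ref{main} has unit density for a.e.\ $t$. For a.e.\ $t$, there is a closed set of $\mathcal H^k$ measure zero outside of which every point of $\spt\mu_t$ is a $C^{1,\varsigma}$ regular point in the sense of \cite[Definition 3.1]{KT}. That is, the support of the flow is a parabolically $C^{1,\varsigma}$ family of embedded surfaces in a space-time neighborhood of the point.
\end{cor}
\begin{proof}
Unit density follows from $\mu_t=\|T_t\|$. The transport term is bounded, so \eqref{mono} with $\psi=1$ and $\rho=\rho_{(x,t+r^2)}$ gives $\mu_t(B_r(x))\le c\,t^{-k/2}r^k$. Theorem 3.2 of \cite{KT} gives the stated regularity for any unit density solution of \eqref{brakke} with bounded density ratios and with transport term in $L^q(dt;L^p(\mu_t))$, where $p,q,\varsigma$ satisfy \eqref{sub}. Apply it on $(t_0,\Lambda)$ for each $t_0>0$.
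\end{proof}

\begin{thm}\label{rough}
Let $u$ be $(p,q)$-admissible, and let $T$ be a cycle with $\sup_{x,r}r^{-k}\|T\|(B_r(x))<\infty$. There exists a flow with transport $u$ starting from $T$ such that
\[
\sup_{x,r,t}r^{-k}\mu_t(B_r(x))<\infty,\qquad\int_0^\Lambda\Big(\int|u|^p\,d\mu_t\Big)^{q/p}dt<\infty .
\]
\end{thm}

\section{Flows with a given transport term}
The main result of this section is Proposition \ref{smooth}, which treats smooth $u$. We alternate Ilmanen's flow with small displacements by $u$. The point that needs care is the choice of the times of displacement, since the tangent planes at those times must converge. Rougher $u$ are then reached by approximation.

\subsection{Compactness}
\begin{lemma}\label{conv}
For a.e.\ $t$ let $V^j_t$ be integral varifolds, with mean curvature $h_j$, of uniformly bounded mass and supported in a fixed ball. Assume that $\|V_t^j\|\to\mu_t$ for a.e.\ $t$ and that
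\[
\sup_j\int_0^\Lambda\Big(\int|h_j|^2\,d\|V^j_t\|\Big)^{1/2}dt<\infty .
\]
Then for a.e.\ $t$, $\mu_t=\|V_t\|$ with $V_t$ integral and $h\in L^2(\mu_t)$. Moreover $V_t^j\,dt\to V_t\,dt$. If also $\sup_j\iint|h_j|^2\,d\|V_t^j\|dt<\infty$, then $h_j\|V^j_t\|\,dt\to h\mu_t\,dt$, and
\[
\iint\phi|h|^2\,d\mu_t\,dt\le\liminf_j\iint\phi|h_j|^2\,d\|V_t^j\|\,dt
\]
for continuous $\phi\ge0$.
\end{lemma}
\begin{proof}
The first claim follows from Fatou's lemma and Allard's compactness theorem. Given $K$, replace $V^j_t$ by $V_t$ whenever $\int|h_j|^2\,d\|V^j_t\|>K^2$. This changes a set of times of measure at most $c/K$. An integral varifold is determined by its weight, so the new sequence converges to $V_t$ for a.e.\ $t$, again by compactness. Letting $K\to\infty$ proves the second claim. The definition of $h$ now gives convergence of $h_j\|V^j_t\|dt$ against $C^1$ fields. The $L^2$ bound extends this to continuous fields, and the last inequality follows by duality.
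\end{proof}

\begin{rem}\label{moving}
Suppose that $\mu^j_t\to\mu_t$ for every $t$, with uniformly bounded masses and supports. Suppose also that for each non-negative $\phi\in C^2(\R^n)$,
\begin{equation}\label{almost}
\mu_t^j(\phi)\le\mu_s^j(\phi)+c(\phi)(t-s)+o(1)\quad\text{uniformly in }s\le t .
\end{equation}
Then $t\mapsto\mu_t$ is continuous outside a countable set. If $t\in(0,\Lambda)$ is a point of continuity and $t_j\to t$, then $\mu^j_{t_j}\to\mu_t$. This follows by comparing $t_j$ with the fixed times $t\pm\delta$. By \eqref{mono}, condition \eqref{almost} holds for flows with uniformly bounded transport.
\end{rem}

\begin{lemma}\label{closure}
Let $(\mu^j_t,T^j_t)$ be flows starting from $T$, with transport $u_j$ and mass bound $M$, supported in a fixed ball. Assume that $\iint|u_j|^2\,d\mu^j_t\,dt$ is bounded. Then along a subsequence $\mu^j_t\to\mu_t$ for every $t$, and $T_t^j\to T_t$ uniformly in $t$.

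Suppose in addition that $u$ is a Borel field, and that for each $\delta>0$ there is a continuous field $v$ with
\[
\|u-v\|_{L^2(d\mu_tdt)}+\limsup_j\|u_j-v\|_{L^2(d\mu^j_tdt)}\le\delta .
\]
Then $(\mu_t,T_t)$ is a flow with transport $u$ and mass bound $M$, starting from $T$.
\end{lemma}
\begin{proof}
The numbers $\Delta(0,\Lambda)$ are bounded. Hence $h_j$ is bounded in $L^2$ by \eqref{diss}, and the $T^j$ are equicontinuous by (B4). By \eqref{brakke}, the functions $t\mapsto\mu^j_t(\phi)$ have uniformly bounded variation for each non-negative $\phi\in C^1(\R^n)$. The theorems of Helly and Arzel\`a--Ascoli give the subsequence, and (B3) passes to the limit by lower semicontinuity.

Replacing $u_j$ and $u$ by $v$ changes the integrals in \eqref{brakke} and in $\Delta$ by $O(\delta)$. For the continuous field $v$, Lemma \ref{conv} lets us pass to the limit. Letting $\delta\to0$ gives (B1), (B2) and (B4).
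\end{proof}

\subsection{Smooth and continuous transport}
\begin{prop}\label{smooth}
Let $u$ be smooth, and suppose that $T$ and all $u(\cdot,t)$ are supported in $B_R$. There is a flow with transport $u$ starting from $T$, supported in $\overline{B_R}$, with mass bound $\sup_t\mu_t(\R^n)$.
\end{prop}
\begin{proof}
Extend $u$ smoothly to $t>\Lambda$ and fix a small $\ell>0$. In this proof $c$ does not depend on $\ell$.

\noindent{\bf The scheme.} Put $t_0=0$ and $T^0=T$. Given $t_i\le\Lambda$ and $T^i$, run the flow of Proposition \ref{ilm}, which has no transport, from $T^i$ at time $t_i$. Let $f_i(\sigma)$ be the value of $\int|h|^2$ at time $t_i+\sigma$, and put
\[
y_i(\sigma):=\ell+\int_0^\sigma f_i\le\ell+\M(T^i).
\]
Since $y_i$ is bounded, the set $\{\sigma\ge\ell:\ell f_i(\sigma)\le y_i(\sigma)\}$ has positive measure. Let $\bar\sigma$ be its essential infimum. We have $y_i'>y_i/\ell$ a.e.\ on $(\ell,\bar\sigma)$, so $y_i(\bar\sigma)\ge\ell e^{\bar\sigma/\ell-1}$. Choose $\sigma_i\in[\bar\sigma,\bar\sigma+\ell]$ in this set such that the flow at time $t_{i+1}:=t_i+\sigma_i$ is an integral varifold $V^i$.

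With $z:=y_i(\sigma_i)/\ell\ge1$ we have $f_i(\sigma_i)\le z$ and $\sigma_i\le\ell(2+\log z)\le2\ell\sqrt z$. Thus
\begin{equation}\label{step}
\sigma_if_i(\sigma_i)^{1/2}\le2y_i(\sigma_i),\qquad\sigma_i^2\le4\ell\,y_i(\sigma_i).
\end{equation}
Define $T^{i+1}$ as the push-forward of the cycle at time $t_{i+1}$ under the map $x\mapsto x+\sigma_iu(x,t_{i+1})$. Then $\M(T^{i+1})\le e^{c\sigma_i}\|V^i\|(\R^n)$. So the masses are bounded, and $\sigma_i\le c\sqrt\ell$ by \eqref{step}. For small $\ell$ the map is therefore a diffeomorphism of $\overline{B_R}$. Since $\sigma_i\ge\ell$, we pass $\Lambda$ after finitely many steps.

The total mass gained in the displacements is bounded, and hence so is the total mass lost between them. Thus $\sum_iy_i(\sigma_i)\le c$, and \eqref{step} gives
\begin{equation}\label{sums}
\sum_i\sigma_if_i(\sigma_i)^{1/2}\le c,\qquad\sum_i\sigma_i^2\le c\ell .
\end{equation}
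Let $(\mu^\ell_t,T^\ell_t)$ be the family that equals the $i$-th flow on $[t_i,t_{i+1})$.

\noindent{\bf The inequality (B2).} The measure $\|T^{i+1}\|$ is at most the weight of the push-forward of $V^i$. We expand the Jacobian and use \eqref{sums}. For non-negative $\phi\in C^2$ and $s<t$ we obtain
\begin{equation}\label{disc}
\begin{split}
\mu^\ell_t(\phi)-\mu^\ell_s(\phi)\le{}&\int_s^t\!\!\int-\phi|h|^2+\nabla\phi\cdot h+\partial_t\phi\,d\mu^\ell_{t'}\,dt'\\
&+\sum_{s<t_{i+1}\le t}\sigma_i\int\nabla\phi\cdot u+\phi\,S\cdot\nabla u\,dV^i+c(\phi)\ell ,
\end{split}
\end{equation}
where the $i$-th summand is evaluated at $t_{i+1}$. This gives \eqref{almost} and, applied step by step, a bound for the variation of $t\mapsto\mu^\ell_t(\phi)$. So along a sequence $\ell\to0$ we have $\mu^\ell_t\to\mu_t$ for every $t$, and Lemma \ref{conv} applies.

Now put $\tilde V^\ell_t:=V^i$ for $t\in[t_i,t_{i+1})$. As in Remark \ref{moving}, $\|\tilde V^\ell_t\|\to\mu_t$ for a.e.\ $t$. By the first bound in \eqref{sums}, Lemma \ref{conv} gives $\tilde V_t^\ell\,dt\to V_t\,dt$. Therefore the sum in \eqref{disc} converges to
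\[
\int_s^t\!\!\int\nabla\phi\cdot u+\phi\,S\cdot\nabla u\,dV_{t'}dt'=\int_s^t\!\!\int(\nabla\phi-\phi h)\cdot u^\perp\,d\mu_{t'}dt' .
\]
This proves (B1) and (B2) for $\phi\in C^2$. The case $\phi\in C^1$ follows by approximation.

\noindent{\bf The cycles.} Put $M:=\sup_t\mu_t(\R^n)$. By \eqref{almost}, the approximate masses are at most $M+o(1)$. Let $D^\ell$ be the mass lost during $[s,t]$ between the displacements. Proposition \ref{ilm}, the Cauchy--Schwarz inequality and the homotopy formula give
\begin{equation}\label{flatdisc}
\F(T^\ell_t-T^\ell_s)\le\big(M(t-s)D^\ell\big)^{1/2}+\sum_{s<t_{i+1}\le t}\sigma_i\int|u|\,d\|V^i\|+o(1).
\end{equation}
Hence $T^\ell_t\to T_t$ along a subsequence, and (B3) holds. Counting the mass gained in the displacements as in \eqref{disc}, and using \eqref{diss}, we find
\[
\limsup_{\ell\to0}D^\ell\le\mu_s(\R^n)-\mu_t(\R^n)-\int_s^t\!\!\int h\cdot u\,d\mu_{t'}dt'\le2\Delta(s,t).
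\]
The sum in \eqref{flatdisc} tends to $\int_s^t\int|u|$, which is at most $(2M(t-s)\Delta(s,t))^{1/2}$. This proves (B4).
\end{proof}

\begin{cor}\label{cont}
Let $u\in C_c(\R^n\times[0,\Lambda];\R^n)$. There is a flow with transport $u$ starting from $T$, with mass bound $\M(T)\exp(\Lambda\sup|u|^2/4)$.
\end{cor}
\begin{proof}
Mollify $u$ and apply Proposition \ref{smooth}. The mass bound follows from \eqref{mono} with $\psi=\rho=1$. Then use Lemma \ref{closure} with $v=u$.
\end{proof}

\subsection{Proof of Theorem \ref{rough}}
Let $u_j$ and $m_j$ be as in the definition of admissibility, and let $\mu_t^j$ be given by Proposition \ref{smooth}. We have $|u_j(\cdot,t)|_p\le\bar m_j(t)$, where $\bar m_j:=c+m_1+m_j$ is bounded in $L^q$. Set
\[
E_j(t):=\sup_{y\in\R^n,\ s>t}\int\rho_{(y,s)}(\cdot,t)\,d\mu^j_t .
\]
This is comparable to $\sup_{x,r}r^{-k}\mu^j_t(B_r(x))$. For fixed $j$ it is bounded on $[0,\Lambda]$, by \eqref{mono} and Gronwall's inequality.

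We now follow \cite[Proposition 6.2]{KT}. H\"older's inequality gives
\[
\int|u_j|^2\rho_{(y,s)}\,d\mu^j_t\le c(s-t)^{-\frac kp}\Big(\int|u_j|^p\,d\mu^j_t\Big)^{\frac2p}E_j(t)^{1-\frac2p}\le c(s-t)^{-\frac kp}\bar m_j(t)^2E_j(t).
\]
By \eqref{mono} and \eqref{sub}, it follows that
\[
\sup_{[t_1,t_2]}E_j\le E_j(t_1)+c\|\bar m_j\|_{L^q}^2(t_2-t_1)^\varsigma\sup_{[t_1,t_2]}E_j .
\]
Thus $E_j$ at most doubles on intervals of a fixed length, and it is bounded independently of $j$. The masses are then uniformly bounded, and any limit $\mu_t$ has bounded density ratios. Consequently
\[
\|u-u_i\|_{L^2(d\mu_tdt)}+\limsup_j\|u_j-u_i\|_{L^2(d\mu^j_tdt)}\le c\|m_i\|_{L^q}.
\]
Lemma \ref{closure}, with $v=u_i$ and $i$ large, shows that the limit is a flow with transport $u$. The integrability of $u$ follows from the density bound. \hfill$\Box$

\section{Second order approximation for fixed time}
Time plays no role in this section. We show that near almost every point the whole varifold, with all of its sheets, is close to one smooth surface to better than second order. We use two published results about an integral $k$-varifold with weight $\mu$ and $h\in L^2_{loc}(\mu)$.
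\begin{itemize}
\item By \cite{Me}, $\mu$-almost all of $\R^n$ is covered by countably many $k$-dimensional submanifolds of class $C^2$.
\item Given this, by \cite[Theorem 3.1]{Sc}, at $\mu$-a.e.\ $a$ with tangent plane $P$,
\begin{equation}\label{height}
\int_{B_r(a)}|P^\perp(x-a)|^2\,d\mu=O(r^{k+4})\qquad\text{as }r\to0 .
\end{equation}
\end{itemize}

\begin{prop}\label{typical}
Let $\mu$ be the weight of a compactly supported integral varifold with $h\in L^2(\mu)$, and let $T$ be a cycle with $\|T\|\le\mu$. For $\mu$-a.e.\ $a$ there are an integer $\theta\ge1$, an element $g\in G$ with $|g|\le\theta$, an oriented $k$-plane $P$, and a smooth closed embedded $k$-manifold $\Gamma$ through $a$ with tangent plane $P$, with the following properties as $r\to0$.
\begin{itemize}
\item[(a)] $P$ is the approximate tangent plane of $\mu$ at $a$, with multiplicity $\theta$, and $\|T\|(B_r(a))=(|g|+o(1))\omega_kr^k$.
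\item[(b)] If $\pi$ is the orthogonal projection onto $a+P$, then
\[
\M\big(\pi_\#(T\lfloor B_r(a))-g[(a+P)\cap B_r(a)]\big)=o(r^k).
\]
\item[(c)] $\int_{B_r(a)}{\rm dist}(x,\Gamma)^{3/2}\,d\mu=o(r^{k+3})$.
\end{itemize}
\end{prop}
\begin{rem}
Any exponent strictly between $1$ and $2$ would serve in (c). It must be less than $2$ to improve $O$ to $o$, and greater than $1$ for the convexity used in Lemma \ref{sup}.
\end{rem}
\begin{proof}
For $\mu$-a.e.\ $a$, \eqref{height} holds and $a$ lies on one of the $C^2$ submanifolds, say $\Sigma$. By the density theorems we may also assume that, in $B_r(a)$, the measure $\mu$ differs from $\theta\mathcal H^k\lfloor\Sigma$ and the chain $T$ differs from $g[\Sigma]$ by mass $o(r^k)$. Here $g=0$ is allowed. This gives (a) and (b).

Choose $\Gamma$ with the same second order jet as $\Sigma$ at $a$. On $\Sigma\cap B_r(a)$ we have ${\rm dist}(x,\Gamma)=o(r^2)$. On all of $B_r(a)$ we have ${\rm dist}(x,\Gamma)\le|P^\perp(x-a)|+cr^2$. By \eqref{height} and H\"older's inequality,
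\[
\int_{B_r(a)\setminus\Sigma}{\rm dist}(x,\Gamma)^{3/2}\,d\mu\le(cr^{k+4})^{3/4}\mu(B_r(a)\setminus\Sigma)^{1/4}=o(r^{k+3}).
\]
This proves (c).
\end{proof}

\section{Collapse of sheets and loss of mass}
The goal of this section is Proposition \ref{loss}. It states that a flow which begins near a state with hidden mass can be made to lose a definite amount of mass, using an arbitrarily weak field for an arbitrarily short time. This has to remain true when the field is interrupted on many short intervals. Throughout the section we fix a time-independent background field $u_0\in C_c^\infty(\R^n;\R^n)$.

\subsection{Distance to a smooth flow}
Let $\Gamma$ be a smooth closed embedded $k$-manifold, and let $a\in\Gamma$. For a short time, let $\Gamma_t$ be the smooth flow with velocity $h+u_0^\perp$ and $\Gamma_0=\Gamma$. Put $d(x,t):={\rm dist}(x,\Gamma_t)$. Constants denoted by $c_\Gamma$ depend only on $\Gamma$ and $u_0$. The next computation goes back to Ambrosio and Soner \cite{AS}.

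\begin{lemma}\label{dist}
There is $d_0>0$ such that $d^2$ is smooth on $\{d<2d_0\}$, and on $\{0<d<2d_0\}$ every $k$-plane $S$ satisfies
\[
\partial_td-S\cdot\nabla^2d+\nabla d\cdot S^\perp(u_0)\le c_\Gamma\big(d+|S(\nabla d)|\big).
\]
\end{lemma}
\begin{proof}
Let $y$ be the point of $\Gamma_t$ nearest to $x$, and let $\nu:=\nabla d$. Let $\kappa_i$ and $e_i$ be the principal curvatures and directions of $\Gamma_t$ at $y$ with respect to $\nu$. Then $\partial_td=-\sum\kappa_i-u_0(y)\cdot\nu$. The matrix $\nabla^2d$ has eigenvalue $-\kappa_i/(1-\kappa_id)$ on $e_i$, eigenvalue $0$ on $\nu$, and eigenvalue $1/d$ on the space $N$ orthogonal to all of these vectors. Hence
\[
\partial_td+u_0(x)\cdot\nu-S\cdot\nabla^2d\le-\sum_i\kappa_i(1-|S(e_i)|^2)-\frac{S\cdot N}{d}+c_\Gamma d .
\]
Since $S$ has trace $k$, we have $\sum_i(1-|S(e_i)|^2)=|S(\nu)|^2+S\cdot N$. For small $d_0$ the total coefficient of $S\cdot N\ge0$ is negative. Finally, $\nu\cdot S^\perp(u_0)=\nu\cdot u_0-S(\nu)\cdot u_0$.
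\end{proof}

The following is a variant of the $L^2$-$L^\infty$ estimate of \cite[Section 6.2]{KT}, with a moving reference surface.

\begin{lemma}\label{sup}
There is $c_1=c_1(k)\ge1$ such that the following holds whenever $r$ is small in terms of $\Gamma$ and $u_0$. Let $0<b\le r^2$ and $t_1\le2r^2$. Consider a flow on $[0,t_1]$ with transport $u_0+w$, where $|w|\le1$. Suppose that
\begin{equation}\label{start}
\int\big(d(x,0)^2+b^2\big)^{3/4}\exp\Big(-\frac{|x-a|^2}{16r^2}\Big)\,d\mu_0<L\,b^{3/2}r^k .
\end{equation}
Then for a.e.\ $t\in(r^2/2,t_1)$,
\[
d(\cdot,t)\le c_1L^{2/3}\,b\,\exp\Big(\frac1b\int_0^t\sup_x|w|\,dt'\Big)\quad\text{on }\spt\mu_t\cap B_{3r}(a).
\]
\end{lemma}
\begin{proof}
The function $\Phi(d):=(d^2+b^2)^{3/4}$ satisfies
\[
0\le\Phi'\le2d\,\Phi'',\qquad d\,\Phi'\le\tfrac32\Phi,\qquad\Phi'\le\Phi/b .
\]
Let $\tilde d\le d$ be a smooth non-decreasing function of $d$ which equals $d$ for $d\le d_0$ and is constant for $d\ge3d_0/2$. Then $\psi:=\Phi(\tilde d)$ is smooth. Where $0<d<d_0$, Lemma \ref{dist} gives
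\[
\Lo\psi\le c_\Gamma\Phi'\,(d+|S(\nabla d)|)-\Phi''|S(\nabla d)|^2+\Phi'|w|+c_\Gamma\Phi\le\Big(c_\Gamma+\frac{|w|}b\Big)\psi .
\]
In the last step we used $(\Phi')^2/\Phi''\le3\Phi$. The same bound holds where $d=0$, because there $\partial_t\psi=0$, $\nabla\psi=0$ and $\nabla^2\psi\ge0$. It also holds where $d\ge d_0$, because there $\psi\ge d_0^{3/2}$ and the derivatives of $\psi$ are bounded independently of $b$.

Suppose that $V_t$ is integral and has an approximate tangent plane at $y\in B_{3r}(a)$. Apply \eqref{mono} with $\rho_{(y,s)}$, use Gronwall's inequality, and let $s\downarrow t$. If $2c_\Gamma r^2\le1$, this gives
\[
\psi(y,t)\le\exp\Big(1+\frac1b\int_0^t\sup_x|w|\,dt'\Big)\int\psi(\cdot,0)\,\rho_{(y,t)}(\cdot,0)\,d\mu_0 .
\]
For $r^2/2<t\le2r^2$ we have $\rho_{(y,t)}(x,0)\le c(k)r^{-k}\exp(-|x-a|^2/16r^2)$. For small $r$ we also have $d(y,t)<d_0$, so that $\psi(y,t)\ge d(y,t)^{3/2}$. Now use \eqref{start}. The points $y$ considered are dense in $\spt\mu_t\cap B_{3r}(a)$.
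\end{proof}

\subsection{Exact collapse}
Put $\xi(s):=\min\{1,\sqrt s\}$ for $s\ge0$. Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$.

\begin{lemma}\label{collapse}
Corresponding to $L\ge1$ there exist $A\ge1$ and $0<\lambda\le1$ with the following property. Let $0<\delta\le1/A$, and let $r$ be small in terms of $\Gamma$, $u_0$ and $L$. Put $b:=\delta r^2$, $\tau:=(1+\lambda)r^2$, and
\begin{equation}\label{field}
w_a:=-A\delta\,\chi\Big(\frac{x-a}r\Big)\,\xi\Big(\frac db\Big)\nabla d .
\end{equation}
This field is continuous, with the value $0$ on $\Gamma_t$. There is $\vartheta>0$, depending only on $k,L,\delta,r$, such that the following holds.

Let $I_1,\dots,I_m$ be intervals with $\sum_l|I_l|^{1/2}\le\vartheta$. Consider a flow on $[0,\tau]$ with transport $u_0+w$, where $|w|\le1$, that satisfies \eqref{start}. For $t\notin\bigcup I_l$ assume that
\begin{itemize}
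\item $w=0$ if $t<r^2$;
\item $|w|\le A\delta$ everywhere and $w=w_a$ on $B_{3r}(a)$ if $t>r^2$.
\end{itemize}
Then
\begin{equation}\label{onto}
\spt\mu_{t^*}\cap B_r(a)\subset\Gamma_{t^*}
\end{equation}
at a time $t^*\in(r^2,\tau]$ which is either $\tau$ or the left endpoint of some $I_l$. The time $t^*$ depends only on $k,L,\delta,r$ and the intervals.
\end{lemma}
\begin{rem}
The inclusion \eqref{onto} is exact, which is what allows a restart to remove mass. This is the reason for using a field that is not Lipschitz continuous. The square roots of $|I_l|$ appear because a displacement of size $s$ takes a time of order $\sqrt s$ to undo.
\end{rem}
\begin{proof}
{\bf Constants.} Define, in this order,
\[
L_1:=e\,c_1L^{2/3},\qquad L_2:=4(L_1+4),\qquad\kappa:=L_1e^{L_2},
\]
\[
A:=\max\{L_2,\ 2(97+8k)\kappa+2\},\qquad\lambda:=L_2/A .
\]
Then put
\[
\Theta:=\frac A{r^2}+\frac1b,\qquad\vartheta:=\min\Big\{\frac1{4\sqrt\Theta},\ r\sqrt{\frac\lambda2}\Big\}.
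\]
The intervals have total length at most $\vartheta^2\le b$. Thus the integral of $\sup_x|w|$ is at most $b$ over $(0,r^2)$, and at most $(1+L_2)b$ over $(0,\tau)$. By Lemma \ref{sup}, on $\spt\mu_t\cap B_{3r}(a)$ we have
\begin{equation}\label{slab}
d\le L_1b\ \text{ for a.e. }t\in(r^2/2,r^2),\qquad d\le\kappa b\ \text{ for a.e. }t\in(r^2/2,\tau).
\end{equation}

\noindent{\bf The width of the barrier.} Call a time active if it lies in $(r^2,\tau)\setminus\bigcup\overline{I_l}$. Define a continuous, piecewise $C^1$ function $\beta\ge0$ on $[r^2-\vartheta^2,\tau]$ by $\beta(r^2-\vartheta^2)=L_1$ and
\[
\beta'=-\frac A{2r^2}\,\xi(\beta)\ \text{ at active times},\qquad\beta'=\Theta\ \text{ at the other times}.
\]
We claim that $\beta$ vanishes at some active time. Let $\Xi(s):=\int_0^s1/\xi$, so that $\Xi(s)=2\sqrt s$ for $s\le1$ and $\Xi(s)=s+1$ for $s\ge1$. This function is concave, hence subadditive. Initially $\Xi(\beta)=L_1+1$. Its total increase over the inactive times is at most
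\[
\Xi(\Theta\vartheta^2)+\sum_l\Xi(\Theta|I_l|)\le4\sqrt\Theta\,\vartheta\le1 .
\]
At active times with $\beta>0$ it decreases at the rate $A/2r^2$. The active times have measure at least $\lambda r^2/2$. If $\beta$ were positive at all of them, the total decrease would be at least $A\lambda/4=L_1+4$, which is impossible. This proves the claim.

Once $\beta$ vanishes, it remains zero until the right endpoint of that active interval. Let $t^*$ be the first such endpoint. It has the form and the dependence stated in the lemma.

\noindent{\bf The barrier.} Put
\[
s(x):=\Big(\frac{|x-a|^2}{r^2}-1\Big)_+,\qquad f:=\frac db-\beta(t)-\kappa s^4,\qquad\psi:=\chi\Big(\frac{x-a}r\Big)f_+^4 .
\]
For small $r$ we have $d<d_0$ on $B_{3r}(a)$. Since $f_+\le d/b$ and $|\nabla^2d|\le c_\Gamma/d$, the function $\psi$ may be used in \eqref{mono} on each interval where $\beta$ is $C^1$. We show that $\Lo\psi\le c_\Gamma\psi$ on $\spt\mu_t$ for a.e.\ $t$.

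Only points of $B_{3r}(a)$ with $f>0$ need to be considered. At such a point, \eqref{slab} gives $0<d/b\le\kappa$ and $s<1$. In particular the cutoff equals $1$ nearby. Moreover
\begin{equation}\label{three}
\xi(\beta)\le\xi(d/b),\qquad s^2\le\xi(d/b),\qquad d/b\le\kappa\,\xi(d/b).
\end{equation}
We also have $S\cdot\nabla^2(s^4)\le(96+8k)s^2/r^2$ and $|\nabla(s^4)|\le12s^2/r$, as well as
\[
\nabla d\cdot S^\perp(w)\le\nabla d\cdot w+|S(\nabla d)|,\qquad\frac{|S(\nabla d)|}b\le|S(\nabla f)|+\kappa|\nabla(s^4)| .
\]
Write $u=u_0+w$. Lemma \ref{dist} and \eqref{three} now give, for small $r$,
\[
\begin{split}
\partial_tf&-S\cdot\nabla^2f+\nabla f\cdot S^\perp(u)\\
&\le-\beta'+\frac{w\cdot\nabla d}b+c_\Gamma\frac db+\kappa\big(S\cdot\nabla^2(s^4)+c_\Gamma|\nabla(s^4)|\big)+c_\Gamma|S(\nabla f)|\\
&\le\Big\{-\beta'+\frac{w\cdot\nabla d}b+\frac A{2r^2}\,\xi\Big(\frac db\Big)\Big\}+c_\Gamma|S(\nabla f)| .
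\end{split}
\]
At an active time, $w\cdot\nabla d/b=-Ar^{-2}\xi(d/b)$, so the expression in braces is non-positive by \eqref{three}. At the other times it is non-positive by the choice of $\Theta$. Therefore
\[
\Lo\psi\le4c_\Gamma f^3|S(\nabla f)|-12f^2|S(\nabla f)|^2+\tfrac14|u|^2f^4\le c_\Gamma\psi .
\]

For a.e.\ $t\in(r^2-\vartheta^2,r^2)$ we have $\mu_t(\psi)=0$, by \eqref{slab} and $\beta\ge L_1$. By \eqref{mono} with $\rho=1$ and Gronwall's inequality, $\mu_t(\psi)=0$ for every $t\in[r^2,\tau]$. At time $t^*$ we have $\psi=(d/b)^4$ on $B_r(a)$, and \eqref{onto} follows.
\end{proof}

\subsection{Loss of mass}
\begin{prop}\label{loss}
There is $c_0=c_0(k)>0$ with the following property. Let $(\mu^*,T^*)$ be as in Proposition \ref{typical}, with
\[
\mu^*(\R^n)\le M,\qquad\mu^*(\R^n)-\M(T^*)\ge\eta>0,
\]
and let $0<\gamma<1$. Then there exist numbers $0<\tau'<\tau\le\gamma^2$ and $\vartheta>0$, an open neighborhood $\mathcal U$ of $(\mu^*,T^*)$, and a field $w^*$ on $\R^n\times[0,\tau]$ such that the following hold.

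\noindent(1) $|w^*|\le\gamma$, and $w^*$ is supported within distance $1$ of $\spt\mu^*$. It vanishes for $t<\tau'$ and is continuous on $\R^n\times[\tau',\tau]$.

\noindent(2) Consider a flow on $[0,\tau]$ with mass bound $M$ and transport $u_0+w$, where $|w|\le1$. Let $I_1,\dots,I_m$ be intervals with $\sum|I_l|^{1/2}\le\vartheta$. Assume that
\begin{itemize}
\item $(\mu_0,T_0)\in\mathcal U$;
\item $w(\cdot,t)=w^*(\cdot,t)$ for $t\in(0,\tau)\setminus\bigcup I_l$;
\item $\mu_t=\|T_t\|$ at $t=\tau$ and at each left endpoint of an $I_l$ in $(0,\tau)$.
\end{itemize}
Then
\begin{equation}\label{drop}
\Delta(0,\tau)\ge c_0\eta^2/M .
\end{equation}
\end{prop}
\begin{rem}
It is essential that the right-hand side of \eqref{drop} does not depend on $\gamma$.
\end{rem}
\begin{proof}
In this proof $c$ depends only on $k$. Fix a radial function $\phi\in C^\infty_c(B_1)$ with $0\le\phi\le1$ and ${\bf c}:=\int_{\R^k}\phi>0$. Let $\nu:=\mu^*-\|T^*\|$. At $\nu$-a.e.\ point, Proposition \ref{typical} applies and $\theta-|g|\ge1$.

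\noindent{\bf Choice of the balls.} Choose $\theta_0$ with $\nu(\{\theta\le\theta_0\})>3\eta/4$, and put $L:=1+\theta_0(16\pi)^{k/2}$. Take $A$ and $\lambda$ from Lemma \ref{collapse}, and put $\delta:=\gamma/A$.

We have $(d^2+b^2)^{3/4}\le d^{3/2}+b^{3/2}$. So (a) and (c) of Proposition \ref{typical} show that $\mu^*$ satisfies \eqref{start}, with $b=\delta r^2$, at $\nu$-a.e.\ point $a$ with $\theta\le\theta_0$, provided that $r$ is small. At such a point, for small $r$ we also have
\begin{equation}\label{masses}
\mu^*\Big(\phi\Big(\frac{\cdot-a}r\Big)\Big)>\Big(\theta-\frac14\Big){\bf c}\,r^k,\qquad\nu(B_{6r}(a))\le2(\theta-|g|)\omega_k(6r)^k .
\end{equation}
These requirements, the one in Lemma \ref{collapse}, and those made in \eqref{after} and \eqref{coef} below, all hold for $r$ less than some $r(a)>0$. Fix $r$ so small that the set $Z$ of such points with $r(a)>r$ has outer $\nu$-measure at least $\eta/2$. We also require that $3r\le\gamma$, and that $r/\eta$ be smaller than a constant depending on $k$.

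Choose a maximal set $\{a_i\}\subset Z$ with mutual distances at least $6r$. It is finite. The balls $B_{3r}(a_i)$ are disjoint, and the balls $B_{6r}(a_i)$ cover $Z$. Denote the data of Proposition \ref{typical} at $a_i$ by $\theta_i,g_i^*,P_i,\Gamma^i,\pi_i$. By \eqref{masses},
\begin{equation}\label{enough}
\eta\le c\sum_i(\theta_i-|g_i^*|)r^k .
\end{equation}

Put $\phi_i:=\phi((\cdot-a_i)/r)$ and $\tau':=r^2$, and take $\tau$ and $\vartheta$ from Lemma \ref{collapse}. Let $w^*:=\sum_iw_{a_i}$ for $t\ge\tau'$, and $w^*:=0$ for $t<\tau'$. Then (1) holds. Let $\mathcal U$ consist of the pairs $(\mu,T)$ with $\F(T-T^*)<r^2$ such that, for every $i$, the measure $\mu$ satisfies \eqref{start} at $a_i$ and $\mu(\phi_i)>(\theta_i-\frac14){\bf c}r^k$. This set is open and contains $(\mu^*,T^*)$.

\noindent{\bf The cycle after the collapse.} Consider a flow as in (2), and write $\Delta:=\Delta(0,\tau)$. Lemma \ref{collapse} gives a single time $t^*$ at which \eqref{onto} holds for all $i$. At this time $\mu_{t^*}=\|T_{t^*}\|$.

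After rescaling by $1/r$ about $a_i$, the surfaces $\Gamma^i_t$, $0\le t\le2r^2$, are within $O(r)$ of $P_i$ in $C^1$ on the unit ball. By the constancy theorem,
\[
T_{t^*}\lfloor B_r(a_i)=g_i[\Gamma^i_{t^*}\cap B_r(a_i)]
\]
for some $g_i\in G$. Since $|g_i^*|\le\theta_0$, for small $r$ we obtain
\begin{equation}\label{after}
\mu_{t^*}(\phi_i)\le\big(|g_i^*|+\tfrac14+2|g_i-g_i^*|\big){\bf c}\,r^k .
\end{equation}

We next estimate $g_i-g_i^*$. Let $W:=T_{t^*}-T^*$, and write $W=Q_1+\partial Q_2$ with $Q_1,Q_2$ of finite mass. Choose a radius $s\in(r/2,r)$ such that the slice of $Q_2$ by $\partial B_s(a_i)$ has mass at most $2\|Q_2\|(B_r(a_i))/r$. The $(k+1)$-chain $Q_2\lfloor B_s(a_i)$ projects to zero in a $k$-plane. Hence
\[
\M\big(\pi_{i\#}(W\lfloor B_s(a_i))\big)\le\|Q_1\|(B_r(a_i))+\frac2r\|Q_2\|(B_r(a_i)).
\]
By Proposition \ref{typical}(b), the chain on the left differs by mass $o(r^k)$ from $(g_i-g_i^*)[\pi_i(\Gamma^i_{t^*}\cap B_s(a_i))]$. Since $|g_i-g_i^*|$ is an integer, the error can be absorbed for small $r$. Thus
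\begin{equation}\label{coef}
|g_i-g_i^*|\,r^k\le\frac cr\big(\|Q_1\|+\|Q_2\|\big)(B_r(a_i)).
\end{equation}
Sum over $i$ and take the infimum over $Q_1,Q_2$. By (B4) and the definition of $\mathcal U$,
\begin{equation}\label{coefsum}
\sum_i|g_i-g_i^*|\,r^k\le\frac cr\F(W)\le c\big(r+\sqrt{M\Delta}\big).
\end{equation}

\noindent{\bf The total mass.} Let $\psi:=\sum_i\phi_i$. We must rule out that the mass missing from the balls has merely moved elsewhere. As in \cite[Section 9]{KT}, we use $1-\psi\ge0$ in \eqref{brakke}. Since $|\nabla\psi|\le c/r$ and $t^*\le2r^2$, \eqref{diss} gives
\[
\mu_{t^*}(1-\psi)-\mu_0(1-\psi)\le\int_0^{t^*}\!\!\int\frac cr(|h|+|u|)+\frac{|u|^2}4\,d\mu_t\,dt\le c\sqrt{M\Delta}+\Delta,
\]
where $u=u_0+w$. Adding $\mu_0(\R^n)-\mu_{t^*}(\R^n)\le\Delta$, we get
\[
\mu_0(\psi)-\mu_{t^*}(\psi)\le c\sqrt{M\Delta}+2\Delta .
\]
On the other hand, the definition of $\mathcal U$ and \eqref{after} give
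\[
\mu_0(\psi)-\mu_{t^*}(\psi)\ge{\bf c}\sum_i\Big(\frac{\theta_i-|g_i^*|}2-2|g_i-g_i^*|\Big)r^k .
\]
Together with \eqref{enough} and \eqref{coefsum}, this yields $\eta\le c(r+\sqrt{M\Delta}+\Delta)$. The term $cr$ is at most $\eta/2$ by the choice of $r$. Since $\eta\le M$, \eqref{drop} follows.
\end{proof}

\section{Construction of a matching motion}
We now prove Theorem \ref{main}. At level $j$ we watch for states with hidden mass at least $1/j$, and apply one of the fields of Proposition \ref{loss} whenever the flow comes near such a state. The number of these operations is bounded in advance, and their duration can be chosen afterwards. Higher levels take priority, but they are so brief that they do not spoil the lower ones.

\noindent{\bf Reduction.} Divide $[0,\Lambda]$ into finitely many intervals, on each of which $u$ is within $\e/2$ of a smooth, compactly supported, time-independent field. By restarting at the division points, it suffices to treat $u=u_0\in C_c^\infty(\R^n;\R^n)$. We may assume that $\e<1$ and $T\ne0$. Choose $R$ with $\spt u_0\cup\spt T\subset B_R$.

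We work on $[0,\Lambda+1]$ with transport terms $u_0+w$, where $|w|\le1$. Put
\[
K:=(\Lambda+1)(1+\sup|u_0|)^2,\qquad M:=\M(T)e^{K/4},\qquad D:=M(1+K).
\]
Any flow from $T$ assembled from Corollary \ref{cont} by finitely many restarts has mass bound $M$ and satisfies
\begin{equation}\label{budget}
\Delta(0,\Lambda+1)\le D .
\end{equation}

\noindent{\bf The patterns.} For $j\ge1$, let $\mathcal K_j$ be the set of pairs $(\mu^*,T^*)$ in which $\mu^*$ is the weight of an integral varifold supported in $\overline{B_{R+1}}$, $T^*$ is a cycle, and
\[
\mu^*(\R^n)\le M,\quad\int|h|^2\,d\mu^*\le j,\quad\|T^*\|\le\mu^*,\quad\mu^*(\R^n)-\M(T^*)\ge\frac1j .
\]
By the compactness theorems of Section 2 and the lower semicontinuity of mass, $\mathcal K_j$ is compact. Fix an integer
\[
N_j>DMj^2/c_0 .
\]
We choose $\gamma_j$ and $\vartheta_j$ inductively. First take $\gamma_j>0$ with
\begin{equation}\label{gamma}
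N_j\gamma_j\le2^{-j}\min\{\e,\vartheta_1,\dots,\vartheta_{j-1}\}.
\end{equation}
Apply Proposition \ref{loss}, with $\eta=1/j$ and $\gamma=\gamma_j$, to each element of $\mathcal K_j$. Finitely many of the resulting sets $\mathcal U$ cover $\mathcal K_j$. We call the corresponding data $(\mathcal U,w^*,\tau',\tau,\vartheta)$ the \emph{patterns of level $j$}. Let $\vartheta_j$ be the least of their numbers $\vartheta$, or $1$ if $\mathcal K_j$ is empty.

\noindent{\bf Flows with finitely many levels.} For each integer $J\ge1$ we construct a field $w^J$ and a flow $(\mu^J_t,T^J_t)$ with transport $u_0+w^J$, starting from $T$. The multiples of $1/J$ in $[0,\Lambda]$ are called inspection times. At an inspection time $t$ we restart the flow. Then, for each $j\le J$, we check three conditions:
\begin{itemize}
\item[(i)] no operation of level $j$ is in progress;
\item[(ii)] fewer than $N_j$ operations of level $j$ have been started;
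\item[(iii)] $(\mu^J_t,T^J_t)\in\mathcal U$ for some pattern of level $j$.
\end{itemize}
If all three hold, we pick such a pattern and start an \emph{operation} of level $j$. It is in progress during $[t,t+\tau)$, and its field at time $s$ is $w^*(\cdot,s-t)$. At each time, $w^J$ is the field of the operation of highest level in progress, and $w^J=0$ if there is none. We also restart the flow at the times $t+\tau'$ and $t+\tau$ of every operation.

There are finitely many restarts. Between two consecutive ones, the transport term is determined by the past and extends continuously to the closed interval. So Corollary \ref{cont} provides the flow step by step.

By \eqref{gamma}, $|w^J|\le\e$, and the union $E^J$ of the intervals of all operations has measure at most $\e$. The flow stays in $\overline{B_{R+1}}$. Indeed, the function
\[
\psi:=\big(|x|-R-|E^J\cap[0,t]|\big)_+^4
\]
is convex in $x$ and satisfies $\Lo\psi\le\frac14\psi$ on each interval between restarts. So $\mu^J_t(\psi)=0$ by \eqref{mono}.

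Every operation of level $j$ satisfies the hypotheses of Proposition \ref{loss}(2), with the operations of higher level as the intervals $I_l$. Their left endpoints are restart times, and by (ii) and \eqref{gamma},
\[
\sum_l|I_l|^{1/2}\le\sum_{i>j}N_i\gamma_i\le\vartheta_j .
\]
Hence each operation of level $j$ contributes at least $c_0/(Mj^2)$ to $\Delta$. Operations of the same level do not overlap. By \eqref{budget}, there are fewer than $N_j$ of them in total, so (ii) never fails. We have proved the following.
\begin{equation}\label{key}
\parbox{0.85\textwidth}{If $j\le J$ and (iii) holds at an inspection time $t$, then an operation of level $j$ is in progress at $t$.}
\end{equation}

\noindent{\bf The limit.} Pass to a diagonal subsequence $J\to\infty$ along which, for each $j$, the number of operations of level $j$ and their patterns are eventually constant, and their starting times converge. Let $E_j$ be the union of the closed limit intervals of level $j$. Then
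\begin{equation}\label{small}
|E_j|\le N_j\gamma_j^2\le2^{-j}\e .
\end{equation}
Almost every $t$ belongs to only finitely many $E_j$. For these $t$, define $w(\cdot,t)$ from the limit operations by the same priority rule. Put $w(\cdot,t)=0$ for the remaining $t$. Then $w$ is continuous in $x$, is supported in $\overline{B_{R+2}}$, and satisfies $|w|\le\e$. It vanishes for $t\notin\bigcup E_j$.

If only the levels $j\le l$ are retained, the fields converge uniformly in $x$ for a.e.\ $t$. The other levels affect a set of times of measure at most $2^{-l}$, uniformly in $J$. Therefore $w^J\to w$ in $L^2(0,\Lambda;C^0(\R^n))$. Continuous fields are dense in this space. So Lemma \ref{closure} gives a further subsequence converging to a flow $(\mu_t,T_t)$ with transport $u_0+w$, starting from $T$.

\noindent{\bf Absence of hidden mass.} For a.e.\ $t\in(0,\Lambda)$, the measure $\mu_t$ is the weight of an integral varifold with $h\in L^2(\mu_t)$, and $t$ is a point of continuity as in Remark \ref{moving}. Suppose that $\mu_t\ne\|T_t\|$ at such a time. Then $(\mu_t,T_t)\in\mathcal K_j$ for all sufficiently large $j$.

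Fix one such $j$. The pair $(\mu_t,T_t)$ lies in the open set $\mathcal U$ of some pattern of level $j$. Choose inspection times $t_J\to t$. By Remark \ref{moving} and the uniform convergence of the cycles,
\[
(\mu^J_{t_J},T^J_{t_J})\to(\mu_t,T_t).
\]
So (iii) holds at $t_J$ for large $J$. By \eqref{key}, $t_J$ belongs to an operation of level $j$, and therefore $t\in E_j$.

Thus $t$ belongs to $E_j$ for all large $j$. By \eqref{small}, the set of such times has measure zero. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Concluding remarks}
\subsection{The case of no perturbation}\label{open}
Let $u=0$ and $\e\to0$. By Lemma \ref{closure}, the flows of Theorem \ref{main} converge along a subsequence to a flow without transport. We cannot conclude that this limit is a matching motion, because the neighborhoods $\mathcal U$ shrink with $\e$. The existence of matching motions with $w=0$ in arbitrary codimension is therefore not settled here.

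If $T$ is a smooth closed embedded manifold, one may follow the classical MCF up to any time before its first singularity and apply Theorem \ref{main} from there. Also, applying the theorem on successive unit intervals with $2^{-i}\e$ in place of $\e$ gives a flow for all $t\ge0$.

\subsection{Partitions}
Let $\Omega_0,\dots,\Omega_{N-1}$ be a partition of $\R^n$ into sets of finite perimeter, all bounded except $\Omega_0$. Take $k=n-1$, $G=\mathbb Z/N\mathbb Z$ and $T=\partial\sum_ii[\Omega_i]$. Then $\|T\|$ is the area measure of the union of the interfaces. Each $T_t$ bounds a unique compactly supported $n$-chain, and so defines a partition. Theorem \ref{main} thus gives a multi-phase flow with equal surface tensions and an arbitrarily small transport term, whose varifold is exactly the union of the interfaces at almost every time. Corollary \ref{reg} applies to this flow on its whole interval of existence.

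\section{Appendix}
We use Ilmanen's existence theorem in the following form. It is \cite[8.1]{Il}, except that we keep track of the loss of mass in the continuity estimate. The theorem is stated in \cite{Il} for integer coefficients. Its proof uses only compactness, rectifiability, slicing and lower semicontinuity of mass, and it applies to finite groups as well. See \cite{Wh,SW} for this use of it.

\begin{prop}\label{ilm}
Let $T$ be a cycle supported in $\overline{B_R}$. There is a flow on $[0,\infty)$ with transport $0$, starting from $T$ and supported in $\overline{B_R}$, such that for all $s<t$,
\begin{equation}\label{holder}
\F(T_t-T_s)^2\le\M(T)(t-s)\big(\mu_s(\R^n)-\mu_t(\R^n)\big).
\end{equation}
\end{prop}
\begin{proof}
Let $P^\epsilon$ minimize $\int e^{-z/\epsilon}\,d\|P\|$ among the $(k+1)$-chains in $\R^n\times\R$ with boundary $T\times\{0\}$. It is supported in $\overline{B_R}\times[0,\infty)$. Let $\omega$ be the unit vector in the $z$ direction, and let $m_\epsilon(z)$ be the integral of $|\omega^\top|$ over the slice of $P^\epsilon$ at height $z$. The following facts are proved in \cite[Sections 3--8]{Il}.
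\begin{itemize}
\item For a.e.\ $0<z_1<z_2$ we have $m_\epsilon(z_1)\le\M(T)$ and
\[
m_\epsilon(z_1)-m_\epsilon(z_2)=\frac1\epsilon\int_{\{z_1<z<z_2\}}|\omega^\perp|^2\,d\|P^\epsilon\| .
\]
Consequently $\|P^\epsilon\|(\{z_1<z<z_2\})\le(z_2-z_1+\epsilon)\M(T)$.
\item Along a sequence $\epsilon\to0$, the translates of $\|P^\epsilon\|$ by $-(t/\epsilon)\omega$ converge to $\mu_t\times dz$ for a.e.\ $t>0$. Here $\mu_t$ is an integral Brakke flow with $\mu_0=\|T\|$.
\item For a.e.\ $t$, the slices at height $t/\epsilon$ converge to cycles $T_t$ with $\|T_t\|\le\mu_t$. These extend to an $\F$-continuous family with $T_0=T$.
\end{itemize}
The translates satisfy \eqref{brakke} with $u=0$, and this form of the inequality passes to the limit as in Lemma \ref{conv}.

By the coarea formula, $\int\zeta m_\epsilon\,dz=\int\zeta|\omega^\top|^2\,d\|P^\epsilon\|$ for functions $\zeta(z)$. The total integral of $|\omega^\perp|^2$ is at most $\epsilon\M(T)$. Since $m_\epsilon$ is monotone, it follows that $m_\epsilon(t/\epsilon)\to\mu_t(\R^n)$ for a.e.\ $t$.

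The projection of $P^\epsilon$ to $\R^n$ has Jacobian $|\omega^\perp|$. So the difference of the slices at heights $s/\epsilon$ and $t/\epsilon$ bounds a chain of mass at most
\[
\int_{\{s<\epsilon z<t\}}|\omega^\perp|\,d\|P^\epsilon\|\le\Big(\big(m_\epsilon(s/\epsilon)-m_\epsilon(t/\epsilon)\big)(t-s+\epsilon^2)\M(T)\Big)^{1/2}.
\]
This gives \eqref{holder} for a.e.\ $s<t$. Finally, replace $\mu_t$ by its limit from the right. This changes at most countably many times, and it does not change $\mu_0$, since $\|T\|\le\mu_{0+}\le\mu_0$. Then (B2), (B3) and \eqref{holder} hold at all times.
\end{proof}

\end{document}
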